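\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ul}[1]{\underline{#1}}
\setlist[itemize]{leftmargin=*}
\setlist[enumerate]{leftmargin=*}

\begin{document}

\title{A sharp structure theorem for \texorpdfstring{$\MakeLowercase{t}$}{t}-representable sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Consider a set $A$ of $\ell+2\geq 4$ integers with $\min A=0$, $\max A=m$ and $\gcd(A)=1$, and let $(hA)^{(t)}$ consist of the integers having at least $t$ representations as a sum of $h$ elements of $A$. List the totals of the non-empty partitions with parts in $\{m-\ell+1,\ldots,m\}$ as $s_1\leq s_2\leq\cdots$. We show that $(hA)^{(t)}$ is structured whenever
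 \[ h\geq s_t-1. \]
 For all $m\geq 4$, $\ell$ and $t$, this is the exact threshold from which $(hA)^{(1)},\ldots,(hA)^{(t)}$ are structured for every such $A$. It extends the Granville--Walker bound $m-\ell$ to all $t$, and sharpens T\'afula's bound $(1+o(1))\frac1e m\ell t^{1/\ell}$. We also find the asymptotic value, as $t\to\infty$, of the threshold of each individual set.
\end{abstract}
\maketitle

\section{Introduction}
 Put $[m]:=\{0,1,\ldots,m\}$. We say that a set of integers $A$ has \emph{type $(m,\ell)$} if
 \[ A=\{0=a_0<a_1<\cdots<a_\ell<a_{\ell+1}=m\},\qquad \gcd(A)=1. \]
 Any finite set of at least three integers takes this form after an affine change of variable, and the reflection $m-A$ has the same type as $A$.

 In 1972, Nathanson \cite{nat72} proved that for large $h$ the sumset $hA$ contains every $n$ such that $n$ is a sum of elements of $A$ and $hm-n$ is a sum of elements of $m-A$. His bound for $h$ was lowered by Wu--Chen--Chen \cite{wcc11} and by Granville--Shakan \cite{gs20}, until Granville--Walker \cite{gw21} reached the optimal condition $h\geq m-\ell$. Lev \cite{lev22} described the sets that come close to this bound. For its relation to the regularity of monomial curves, and refinements for particular sets, see \cite{gg23,ht26}.

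\subsection{\texorpdfstring{$t$}{t}-representables}
 For $h,n\in\Z$, define
 \begin{align*}
  r_A(n)&:=\#\{(x_1,\ldots,x_{\ell+1})\in\Z_{\geq0}^{\ell+1} ~|~ \textstyle\sum_i x_ia_i=n\},\\
  r_{A,h}(n)&:=\#\{(x_1,\ldots,x_{\ell+1})\in\Z_{\geq0}^{\ell+1} ~|~ \textstyle\sum_i x_ia_i=n,\ \sum_i x_i\leq h\}.
 \end{align*}
 For $h,t\geq1$, let $(hA)^{(t)}:=\{n ~|~ r_{A,h}(n)\geq t\}$ and $\E_t(A):=\{n\geq 0 ~|~ r_A(n)<t\}$. Following \cite{taf23}, we call $(hA)^{(t)}$ \emph{structured} if
 \begin{equation}\label{str}
  (hA)^{(t)}=[hm]\setminus\big(\E_t(A)\cup(hm-\E_t(m-A))\big),
 \end{equation}
 and denote by $h_t(A)$ the least positive integer such that \eqref{str} holds for all $h\geq h_t(A)$. When $\ell=1$ one always has $h_t(A)=1$ \cite[Appendix A]{taf23}, so our theorems concern $\ell\geq2$.

 Nathanson \cite{nat21} proved that $h_t(A)\leq m\ell(tm-1)+1$, and Zhou--Yang \cite{zy21} that $h_t(A)\leq\sum_{i=2}^{\ell+1}(ta_i-1)-1$.\footnote{Their bound is optimal for a stronger notion of structure, the example being a set with three elements; see \cite[Appendix A]{taf23}.} The right power of $t$ was found by T\'afula \cite[Theorems 1.1, 1.2]{taf23}. With $\Fr_t(A):=\max(\E_t(A)\cup\{0\})$, he showed that
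 \begin{equation}\label{taf1}
  h_t(A)\leq\frac{\Fr_t(A)+m}{a_1}+\frac{\Fr_t(m-A)+m}{m-a_\ell},
 \end{equation}
 and deduced that\footnote{We quote the bound reached in the proof of \cite[Theorem 1.2]{taf23}. The statement there omits the exponent $1-1/\ell$. This exponent is needed, as Theorem \ref{MT3} shows for $A=\{0,k,k+1,2k+1\}$ with $k$ large.}
 \begin{equation}\label{taf2}
  h_t(A)\leq(\ell+4)m+\bigg(1+\frac2\ell\bigg)\frac{m\,(\ell!\,(t-1))^{1/\ell}}{\min\{a_1,m-a_\ell\}^{1-1/\ell}}.
 \end{equation}
 The right side is at most $(1+o(1))\frac1e m\ell t^{1/\ell}$ when both $\ell$ and $t^{1/\ell}$ tend to infinity, and he gave examples attaining this in that limit. To our knowledge these are the best earlier bounds for general $t$.

 The exact answer involves partitions. For $m>\ell\geq1$ and $N\in\Z$, let
 \[ Q_{m,\ell}(N):=\#\bigg\{(y_0,\ldots,y_{\ell-1})\in\Z_{\geq0}^{\ell} ~\bigg|~ \sum_{i=0}^{\ell-1}y_i(m-i)\leq N\bigg\} \]
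 be the number of partitions of total at most $N$ with parts in $\{m-\ell+1,\ldots,m\}$, the empty one included. Put
 \[ s_t=s_t(m,\ell):=\min\{N ~|~ Q_{m,\ell}(N)>t\}. \]
 Thus $s_1=m-\ell+1$, and for $\ell=2$ the sequence begins $m-1$, $m$, $2m-2$, $2m-1$, $2m$.

 \begin{thm}\label{MT1}
  Let $A$ have type $(m,\ell)$ with $\ell\geq2$. Then $(hA)^{(t)}$ is structured for every
  \[ h\geq s_t(m,\ell)-1. \]
  Moreover, for $m\geq4$ the set $A_{m,\ell}:=\{0,1,m-\ell+1,\ldots,m\}$ satisfies
  \[ \max_{1\leq u\leq t}h_u(A_{m,\ell})=s_t(m,\ell)-1 \qquad\text{for all } t\geq 1, \]
  and $h_t(A_{m,\ell})=s_t(m,\ell)-1$ whenever $t$ is a value of $Q_{m,\ell}$.
 \end{thm}

 The case $t=1$ is the Granville--Walker theorem, which our proof does not use. The sets $A_{m,\ell}$ are the examples of \cite{gw21} and \cite[Section 4]{taf23}. In particular, the lower bound $(R+1)(m-\ell+1)-1$, found in \cite{taf23} for $t=\binom{\ell+R}{R}$ and $R\leq(m-\ell)/(\ell-1)$, turns out to be the maximum of $h_t$ over all sets of type $(m,\ell)$. Estimating $s_t$ gives:

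 \begin{cor}\label{cor1}
  Let $A$ have type $(m,\ell)$ with $\ell\geq2$. Then:
  \begin{enumerate}[label=\textnormal{(\roman*)}]
   \item $h_t(A)\leq Rm-1$ for every integer $R\geq 1$ with $t<\binom{\ell+R}{\ell}$;\smallskip
   \item $h_t(A)\leq\big(\ell!\,t\,m(m-1)\cdots(m-\ell+1)\big)^{1/\ell}-1$.
  \end{enumerate}
 \end{cor}

 For instance, $h_t(A)<m$ for all $t\leq\ell$, while the bound \eqref{taf2} always exceeds $\ell m$. Theorem \ref{MT1} will follow from a lower bound for the representation function itself, in which the exceptional sets play no part.

 \begin{thm}\label{MT2}
  Let $A$ have type $(m,\ell)$ with $\ell\geq2$. If $ha_1<n<ha_\ell$, then
  \[ r_{A,h}(n)\geq Q_{m,\ell}(h+1)-1. \]
 \end{thm}

 Equality holds for $A=A_{m,\ell}$ and $n=h+1$. The statement is chosen so that it can be proved by induction: deleting the element $m$ from $A$ corresponds to forbidding the part $m$ in a partition.

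\subsection{The threshold of a given set}
 Theorem \ref{MT2} also yields a bound that depends on the elements of $A$. Define
 \[ \Pi_A:=\max\bigg\{\frac{a_1a_2\cdots a_{\ell+1}}{a_1^{\ell}},\ \frac{(m-a_0)(m-a_1)\cdots(m-a_\ell)}{(m-a_\ell)^{\ell}}\bigg\}. \]

 \begin{thm}\label{MT3}
  Let $A$ have type $(m,\ell)$ with $\ell\geq2$. Then $(hA)^{(t)}$ is structured for every
  \[ h>\big(\ell!\,(t-1)\,\Pi_A\big)^{1/\ell}+m-\ell+1. \]
  For each fixed $A$, we have $h_t(A)\sim(\ell!\,t\,\Pi_A)^{1/\ell}$ as $t\to\infty$.
 \end{thm}

 As $\Pi_A^{1/\ell}\leq m/\min\{a_1,m-a_\ell\}^{1-1/\ell}$, this improves \eqref{taf2} for every $A$ and every $t$. Since $\Fr_t(A)\sim(\ell!\,t\,a_1\cdots a_{\ell+1})^{1/\ell}$ by \cite[Corollary 2.5]{taf23}, it also shows that $h_t(A)$ is asymptotic to the \emph{larger} of the two terms added in \eqref{taf1}.

 \begin{xrem}
  When $t$ is not a value of $Q_{m,\ell}$, we do not determine the exact maximum of the single quantity $h_t(A)$ over sets of type $(m,\ell)$. We do obtain it asymptotically. For fixed $\ell,t$ it is $Rm+O(1)$, with $R$ least possible in Corollary \ref{cor1}(i), by Proposition \ref{fixedt}. For fixed $m,\ell$ and $t\to\infty$ it is asymptotic to the bound in Corollary \ref{cor1}(ii), by Theorem \ref{MT3} applied to $A_{m,\ell}$.
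 \end{xrem}

\section{Estimating \texorpdfstring{$r_A(n)$}{r\_A(n)} by partitions}\label{sec2}
 The function $Q_{m,\ell}(N)$ vanishes for $N<0$, is non-decreasing in $N$, and is non-increasing in $m$. For $m>\ell\geq2$ we abbreviate
 \[ Q:=Q_{m,\ell},\qquad Q':=Q_{m-1,\ell-1}, \]
 so that $Q'$ counts those partitions counted by $Q$ that avoid the part $m$. We also let $G(N)$ count the partitions counted by $Q(N)$ that have either exactly one part, or at least two parts and no part $m$. Explicitly,
 \[ G(N)=\begin{cases} 0 & \text{if } N<0,\\ Q'(N)-1 & \text{if } 0\leq N<m,\\ Q'(N) & \text{if } N\geq m. \end{cases} \]

 \begin{lem}\label{Qlem}
  Let $m>\ell\geq2$ and $N\geq0$. Then:
  \begin{enumerate}[label=\textnormal{(\roman*)}]
   \item $Q(N)=Q'(N)+Q(N-m)=\sum_{i\geq0}Q'(N-im)=1+\sum_{i\geq0}G(N-im)$;\smallskip
   \item $Q(N+1)-1\geq Q(N-m+\ell)$;\smallskip
   \item $Q(N+1)-Q(N)\leq Q'(N)$;\smallskip
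   \item $G(N)\leq Q_{\mu,\ell-1}(N-m+\mu)$ whenever $\ell\leq\mu\leq m-2$.
  \end{enumerate}
 \end{lem}
 \begin{proof}
  For (i), sort the partitions by the number of parts equal to $m$, and note that exactly one $i\geq 0$ has $0\leq N-im<m$. For (ii), adjoin a part $m-\ell+1$ to each partition counted on the right. For (iii), take a partition of exactly $N+1$, delete its parts equal to $m-\ell+1$, and lower each other part by $1$. The result is counted by $Q'(N)$ and determines the original.

  For (iv), put $\delta:=m-\mu\geq2$. We inject the partitions counted by $G(N)$ into those of total at most $N-\delta$ with parts in $\{\mu-\ell+2,\ldots,\mu\}$. The one-part partition $m-\ell+1$, if it is counted, goes to the empty partition; this is allowed since then $N-\delta\geq\mu-\ell+1>0$. Any other one-part partition is lowered by $\delta$. In a partition with at least two parts, lower each part by $\delta-1$; the total drops by at least $2(\delta-1)\geq\delta$.
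 \end{proof}

 In the next two lemmas, $A$ has type $(m,\ell)$ with $\ell\geq1$. The first is \cite[Lemma 3.1]{taf23}, applied to $A$ and to $m-A$.

 \begin{lem}\label{ends}
  For all $h,n\in\Z$ we have $r_{A,h}(n)=r_{m-A,h}(hm-n)$, and
  \[ r_{A,h}(n)=\begin{cases} r_A(n) & \text{if } n\leq ha_1,\\ r_{m-A}(hm-n) & \text{if } n\geq ha_\ell. \end{cases} \]
  Consequently, if $r_{A,h}(n)\geq t$ for all $n$ with $ha_1<n<ha_\ell$, then $(hA)^{(t)}$ is structured.
 \end{lem}
 \begin{proof}
  For the first identity, pad a representation with zeros to length $h$ and replace each term $a$ by $m-a$. A representation of $n\leq ha_1$ has at most $h$ non-zero terms, which gives the first case, and the second follows by reflection. (For $h<0$ all the counts in question vanish.)

  The right side of \eqref{str} is the set of $n$ with $r_A(n)\geq t$ and $r_{m-A}(hm-n)\geq t$. It always contains $(hA)^{(t)}$, and by the two cases above it agrees with $(hA)^{(t)}$ outside the interval $(ha_1,ha_\ell)$.
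 \end{proof}

 \begin{lem}\label{schur}
  Let $k\in\Z$. If $n=ka_1$, or if $n\geq ka_1+(a_1-1)(m-1)$, then
  \[ r_A(n)\geq Q_{m,\ell}(k). \]
 \end{lem}
 \begin{proof}
  We may assume $k\geq0$. Each $(y_2,\ldots,y_{\ell+1})\in\Z_{\geq0}^\ell$ with $\sum_i y_ia_i\leq k$ gives a different representation
  \[ ka_1=\bigg(k-\sum_{i=2}^{\ell+1}y_ia_i\bigg)a_1+\sum_{i=2}^{\ell+1}(y_ia_1)a_i. \]
  Since $a_i\leq m-(\ell+1-i)$, there are at least $Q_{m,\ell}(k)$ such vectors.

  It remains to recall Schur's bound (see \cite{bra42}): every $n'\geq(a_1-1)(m-1)$ is a sum of elements of $A$. Indeed, the images of $\{0\}\subseteq A\subseteq2A\subseteq\cdots$ in $\Z/a_1\Z$ grow strictly until they fill the group. So $n'$ is congruent modulo $a_1$ to an element of $(a_1-1)A$. This element is at most $(a_1-1)m<n'+a_1$, hence at most $n'$, and we may add copies of $a_1$ to reach $n'$. Taking $n'=n-ka_1$ gives $r_A(n)\geq r_A(ka_1)$.
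 \end{proof}

 For a set $C=\{0,c,\mu\}$ of type $(\mu,1)$, Lemma \ref{schur} with $k=L-\mu$ gives, for every integer $L$,
 \begin{equation}\label{three}
  n>(L-1)c-\mu\quad\Longrightarrow\quad r_C(n)\geq\lfloor L/\mu\rfloor.
 \end{equation}

\section{The structure theorem}\label{sec3}
 We prove Theorem \ref{MT2} by induction on $\ell$ and, for each $\ell$, by induction on $h$. It is vacuous for $h\leq0$. The induction hypothesis will often be used in the following form.

 \begin{lem}\label{use}
  Suppose that Theorem \ref{MT2} holds for a given set $A$ of type $(m,\ell)$, $\ell\geq 2$, and a given $h\in\Z$. If
  \[ n\leq ha_\ell,\qquad k\leq h-(m-\ell),\qquad n\geq ka_1+(a_1-1)(m-1), \]
  then $r_{A,h}(n)\geq Q_{m,\ell}(k)$.
 \end{lem}
 \begin{proof}
  We may assume $k\geq0$, so that $h\geq1$. If $n\leq ha_1$, apply Lemmas \ref{ends} and \ref{schur}. If $n=ha_\ell$, the same lemmas give $r_{A,h}(n)=r_{m-A}(h(m-a_\ell))\geq Q(h)\geq Q(k)$. Otherwise $r_{A,h}(n)\geq Q(h+1)-1\geq Q(k)$ by Lemma \ref{Qlem}(ii).
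 \end{proof}

\subsection{Removing the largest element}
 Fix $A$ of type $(m,\ell)$ with $\ell\geq2$, and $h,n$ with $ha_1<n<ha_\ell$. Put $N:=h+1$. Our goal is
 \begin{equation}\label{goal}
  r_{A,h}(n)\geq Q(N)-1.
 \end{equation}
 This is unchanged on replacing $(A,n)$ by $(m-A,hm-n)$.

 As is customary in the Frobenius problem (cf.\ \cite{bs62}), we divide the elements other than $m$ by their greatest common divisor. Let
 \[ d:=\gcd(a_1,\ldots,a_\ell),\qquad \beta:=a_1/d,\qquad \mu:=a_\ell/d,\qquad B:=\{a_0/d,\ldots,a_\ell/d\}. \]
 Then $B$ has type $(\mu,\ell-1)$, and $\gcd(d,m)=1$. Let $j\in[d-1]$ satisfy $jm\equiv n\pmod d$. Every representation of $n$ uses the element $m$ exactly $j+id$ times for some $i\geq0$. Hence
 \begin{equation}\label{slices}
  r_{A,h}(n)=\sum_{i\geq0}c_i,\qquad c_i:=r_{B,h_i}(n_i),
 \end{equation}
 where
 \[ h_i:=h-j-id,\qquad n_i:=\frac{n-jm}{d}-im. \]
 We also write $N_i:=N-im$ and $k_i:=N_i-m+\mu$.

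 \begin{lem}\label{d1}
  If $d=1$, then $r_{A,h}(n)=c_0+r_{A,h-1}(n-m)$, and
  \begin{align}
   r_{A,h-1}(n-m)&\geq Q(N-m), \label{tail1}\\
   r_{A,h-1}(n-m)&\geq Q(h)-1\qquad\text{if } n-m>(h-1)a_1. \label{tail2}
  \end{align}
 \end{lem}
 \begin{proof}
  The identity separates the representations that avoid $m$ from those that use it. As $n-m<(h-1)a_\ell$, the bound \eqref{tail2} is the induction hypothesis. For \eqref{tail1}, apply Lemma \ref{use} to $h-1$ and $n-m$, with $k=N-m$. We have $k\leq h-1-(m-\ell)$ because $\ell\geq2$, and
  \[ n-m\geq ha_1+1-m=(N-m)a_1+(a_1-1)(m-1).\qedhere \]
 \end{proof}

 \begin{lem}\label{d2}
  If $d\geq2$, then $\ell\leq\mu\leq m-2$ and
  \begin{gather}
   m-2\mu-j\geq d-2\geq0, \label{room}\\
   n_i\geq k_i\beta+(\beta-1)(\mu-1)\qquad\text{for all } i\geq0. \label{nibig}
  \end{gather}
 \end{lem}
 \begin{proof}
  We have $\mu\geq\ell\geq2$ and $m\geq d\mu+1$. So $\mu\leq m-2$ and $m-2\mu-j\geq(d-2)(\mu-1)\geq d-2$. Next,
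  \[ dn_0=n-jm>ha_1-dm+m>d(h\beta-m+\mu), \]
  so $n_i\geq h\beta-(i+1)m+\mu+1$. Therefore
  \[ n_i-k_i\beta-(\beta-1)(\mu-1)\geq(\beta-1)\big((i+1)m-2\mu\big)\geq0.\qedhere \]
 \end{proof}

\subsection{Proof of Theorem \ref{MT2} for \texorpdfstring{$\ell\geq3$}{l>=3}}
 By induction, Theorem \ref{MT2} holds for $B$. Reflection turns the condition $n>ha_2$ into $n<ha_{\ell-1}$. So we may assume that either $n<ha_{\ell-1}$, or $\ell=3$ and $n=ha_2$.

 \medskip\noindent\emph{Case 1: $d\geq2$.} Since $n\leq ha_{\ell-1}$ and $m>a_{\ell-1}$, we have $n_i\leq h_ia_{\ell-1}/d$. By \eqref{room},
 \[ h_i-k_i=i(m-d)+m-\mu-j-1\geq\mu-1\geq\mu-(\ell-1). \]
 Together with \eqref{nibig}, these are the hypotheses of Lemma \ref{use} for $B$. That lemma and Lemma \ref{Qlem}(iv) give $c_i\geq Q_{\mu,\ell-1}(k_i)\geq G(N_i)$. Summing over $i$ and using Lemma \ref{Qlem}(i) proves \eqref{goal}.

 \medskip\noindent\emph{Case 2: $d=1$ and $n<ha_{\ell-1}$.} Theorem \ref{MT2} for $B$ gives $c_0\geq Q_{\mu,\ell-1}(N)-1\geq Q'(N)-1$. Adding \eqref{tail1} proves \eqref{goal}.

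 \medskip\noindent\emph{Case 3: $d=1$, $\ell=3$ and $n=ha_2$.} By Lemmas \ref{ends} and \ref{schur},
 \[ c_0=r_{\mu-B}(h(\mu-a_2))\geq Q_{\mu,2}(h)\geq Q'(h). \]
 If $n-m>(h-1)a_1$, then \eqref{tail2} and Lemma \ref{Qlem}(iii) give
 \[ r_{A,h}(n)\geq Q'(h)+Q(h)-1\geq Q(N)-1. \]
 Otherwise $h\leq h(a_2-a_1)\leq m-a_1$, so $N\leq m$. An integer with two partitions into parts $m-2$ and $m-1$ is at least $(m-2)(m-1)$, which exceeds $m$ because $m\geq4$. Hence $Q'(h)\geq Q'(N)-1$, and we add \eqref{tail1} as in Case 2.\hfill$\square$

\subsection{Proof of Theorem \ref{MT2} for \texorpdfstring{$\ell=2$}{l=2}}
 Write $A=\{0,a,b,m\}$, and put
 \[ D:=b-a,\qquad q:=m-b,\qquad \beta':=\mu-\beta=D/d,\qquad \kappa:=\lfloor N/(m-1)\rfloor. \]
 Now $Q'(N)=\kappa+1$, so
 \begin{equation}\label{goal2}
  Q(N)-1=\kappa+Q(N-m)=\kappa+\sum_{i\geq1}Q'(N_i).
 \end{equation}
 If $\kappa=0$ this vanishes, so assume $\kappa\geq1$. After reflecting we may also assume $n\leq h(a+b)/2$. Define the integer $X$ by
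 \begin{equation}\label{defX}
  (X-1)D\leq hb-n<XD.
 \end{equation}
 Since $hD/2\leq hb-n<hD$, we have $N/2\leq X\leq h$.

 The sets $B=\{0,\beta,\mu\}$ and $\mu-B=\{0,\beta',\mu\}$ have type $(\mu,1)$. By Lemma \ref{ends}, each $c_i$ equals one of
 \[ u_i:=r_B(n_i),\qquad v_i:=r_{\mu-B}(h_i\mu-n_i). \]
 We have $h_i\mu-n_i=(hb-n+(j+id)q)/d\geq(X-1)\beta'>X\beta'-\mu$. So \eqref{three} yields
 \begin{equation}\label{vi}
  v_i\geq\bigg\lfloor\frac{X+1}{\mu}\bigg\rfloor\geq\bigg\lfloor\frac{N+2}{2\mu}\bigg\rfloor\qquad\text{for all } i\geq0.
 \end{equation}

 \medskip\noindent\emph{Case 1: $d\geq2$.} Here $2\mu\leq m-1$, so $v_i\geq\kappa$ for all $i$. In particular,
 \[ v_i\geq Q'(N_i)\geq G(N_i)\qquad\text{for } i\geq1. \]
 By \eqref{nibig} and Lemmas \ref{schur} and \ref{Qlem}(iv), we also have $u_i\geq Q_{\mu,1}(k_i)\geq G(N_i)$ for all $i\geq0$.

 Suppose first that $n_0\leq h_0\beta+j$. Then $h_0\mu-n_0\geq h_0\beta'-j$, and by \eqref{room},
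 \[ h_0\beta'-j-k_0\beta'-(\beta'-1)(\mu-1)=\beta'(m-2\mu-j)+\mu-1-j\geq(d-2)+(2-d)=0. \]
 Lemmas \ref{schur} and \ref{Qlem}(iv) give $v_0\geq Q_{\mu,1}(k_0)\geq G(N)$. Thus $c_i\geq G(N_i)$ for all $i\geq0$, and \eqref{goal} follows from Lemma \ref{Qlem}(i).

 Suppose instead that $n_0\geq h_0\beta+j+1$. Then, for $i\geq1$,
 \[ n_i-N_i\beta-(\beta-1)(\mu-1)\geq(\beta-1)(im-j-\mu)\geq0, \]
 so $u_i\geq Q_{\mu,1}(N_i)\geq Q'(N_i)$ by Lemma \ref{schur}. Thus $c_i\geq Q'(N_i)$ for $i\geq1$, while $c_0\geq\min\{G(N),\kappa\}=\kappa$. Now \eqref{goal} follows from \eqref{goal2}.

 \medskip
 In the remaining cases $d=1$. Then $\mu=b$, $\beta'=D$, and $c_0=v_0=r_{\{0,D,b\}}(hb-n)$ because $n>ha$.

 \medskip\noindent\emph{Case 2: $d=1$ and $n-m\leq(h-1)a$.} Put $\varepsilon:=(h-1)a-(n-m)\geq0$. Then
 \[ hb-n-\big((N-q)D-b\big)=(q-1)(D-1)+a-1+\varepsilon\geq\varepsilon. \]
 So \eqref{three} applies with $L=N-q+1$ if $\varepsilon>0$, and with $L=N-q$ if $\varepsilon=0$. Moreover,
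 \[ \kappa b=\kappa(m-1)-\kappa(q-1)\leq\kappa(m-1)-q+1. \]
 If $\varepsilon>0$ or $N>\kappa(m-1)$, it follows that $c_0\geq\kappa$, and we finish with \eqref{tail1} and \eqref{goal2}.

 If $\varepsilon=0$ and $N=\kappa(m-1)$, we get $c_0\geq\kappa-1$. In this case Lemmas \ref{ends} and \ref{schur} give
 \[ r_{A,h-1}(n-m)=r_A((h-1)a)\geq Q(N-2)\geq Q(N-m)+1, \]
 since $\kappa-1$ parts equal to $m-1$ have total $N-m+1\leq N-2$. Again \eqref{goal} follows from \eqref{goal2}.

 \medskip\noindent\emph{Case 3: $d=1$, $n-m>(h-1)a$ and $N>m$.} Let $p:=Q(N)-Q(h)$ be the number of partitions of $N$ into parts $m-1$ and $m$. By \eqref{tail2} it suffices to show that $c_0\geq p$. By \eqref{vi} and $b\leq m-1$, this follows from
 \begin{equation}\label{pbd}
  N+2\geq2p(m-1),
 \end{equation}
 which is trivial for $p=0$. If $p=1$, the partition has at least two parts, so $N\geq2(m-1)$. If $p\geq2$, the multiplicities of the part $m$ in the $p$ partitions are distinct and congruent modulo $m-1$, so $N\geq(p-1)m(m-1)$. This gives \eqref{pbd}, because $(p-1)m\geq2p$ unless $(p,m)=(2,3)$, in which case $N+2\geq8=2p(m-1)$.

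 \medskip\noindent\emph{Case 4: $d=1$, $n-m>(h-1)a$ and $N\in\{m-1,m\}$.} We must find $Q(N)-1=N+2-m\leq 2$ representations. Put $Y:=N-X$ and $Z:=\lfloor bY/m\rfloor$. By \eqref{defX},
 \[ n+a\leq aX+bY<n+b. \]
 Consider the solutions of
 \begin{equation}\label{cong}
  xa+zm\equiv n\pmod b,\qquad x\in[X],\quad z\in[Z].
 \end{equation}
 Each one has $xa+zm<n+b$, so $n=xa+yb+zm$ for some $y\geq0$. Also $b(x+y+z)\leq n+DX\leq hb+D<Nb$, so $x+y+z\leq h$. It therefore suffices to find $N+2-m$ solutions of \eqref{cong}.

 As $X\leq h$, we have $bY\geq n-(h-1)a>m$, so $Z\geq1$. As $Y\leq m$, we have $Z\geq Y-q$. Recall that $a$ is invertible modulo $b$, and let $f:=\gcd(b,m)$.
 \begin{itemize}
  \item If $X\geq b-1$, there is a solution with $z=0$ and another with $z=1$.\smallskip

  \item If $X<b-1$ and $Z<b/f$, then the $X+1$ residues $xa$ modulo $b$ are distinct, and so are the $Z+1$ residues $n-zm$. These two sets have at least $X+Z+2-b\geq N+2-m$ elements in common.\smallskip

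  \item If $X<b-1$ and $Z\geq b/f$, then $m/2<b<m$, so $b\geq2f$, $m\geq3f$ and $X\geq(m-1)/2\geq f$. Take $x_0\in[f-1]$ with $x_0a\equiv n\pmod f$. For each $x\equiv x_0\pmod f$, the congruence in \eqref{cong} is satisfied by a full class of $z$ modulo $b/f$. So $x=x_0$ gives one solution, which settles $N=m-1$. Let $N=m$. If $X\geq2f-1$, then $x=x_0+f$ gives a second solution. Otherwise $m/2\leq X\leq2f-2$, which forces $m=3f$, $b=2f$ and $f\geq4$. Then $Y\geq f+2\geq6$ and $Z\geq4$, and $x=x_0$ gives at least two solutions, since $b/f=2$.
 \end{itemize}
 This completes the proof of Theorem \ref{MT2}.\hfill$\square$

\subsection{The upper bounds in Theorem \ref{MT1} and Corollary \ref{cor1}}
 If $h\geq s_t-1$, then $Q(h+1)-1\geq t$. So $(hA)^{(t)}$ is structured by Theorem \ref{MT2} and Lemma \ref{ends}.

 There are $\binom{\ell+R}{\ell}$ partitions with at most $R$ parts from $\{m-\ell+1,\ldots,m\}$, each of total at most $Rm$. Hence $s_t\leq Rm$ when $t<\binom{\ell+R}{\ell}$, which is Corollary \ref{cor1}(i).

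 For (ii), note that a bounded region in $\R_{\geq0}^\ell$ that is closed under rounding coordinates down contains at least as many lattice points as its volume. For the simplex $\sum_iy_i(m-i)<N+1$, this gives
 \[ Q(N)\geq\frac{(N+1)^\ell}{\ell!\,m(m-1)\cdots(m-\ell+1)}\qquad(N\geq0). \]
 The right side exceeds $t$ for $N=\lfloor(\ell!\,t\,m(m-1)\cdots(m-\ell+1))^{1/\ell}\rfloor$, so $s_t\leq N$.\hfill$\square$

\section{Extremal sets}\label{sec4}
 The lower bounds rest on the following observation, which is a general form of the argument in \cite[Section 4]{taf23}.

 \begin{lem}\label{ones}
  Suppose that $m\geq4$ and $1,m-1\in A$. If $n\geq1$ and $t=r_A(n)$, then $h_t(A)\geq n$.
 \end{lem}
 \begin{proof}
  We may assume that $h:=n-1\geq1$. The only representation of $n$ with more than $h$ terms is $1+\cdots+1$, so $r_{A,h}(n)=t-1$. Since $h(m-2)\geq2$, we have $hm-n>h$. As $1\in m-A$, it follows that
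  \[ r_{m-A}(hm-n)\geq r_{m-A,h}(hm-n)+1=t. \]
  So $n$ belongs to the right side of \eqref{str} but not to the left side.
 \end{proof}

 \begin{proof}[End of the proof of Theorem \ref{MT1}]
  For $A=A_{m,\ell}$ we have $r_A(n)=Q(n)$, because a representation is determined by its terms greater than $1$. Put $u:=Q(s_t-1)$. Then $1\leq u\leq t$, with $u=t$ if $t$ is a value of $Q$, and Lemma \ref{ones} gives $h_u(A)\geq s_t-1$. Conversely, we have already shown that $h_{u'}(A)\leq s_{u'}-1\leq s_t-1$ for every $u'\leq t$.
 \end{proof}

 Spreading out the large elements of $A_{m,\ell}$ gives examples for every individual $t$.

 \begin{prop}\label{fixedt}
  Let $\ell\geq2$, $R\geq1$ and $\binom{\ell+R-1}{\ell}\leq t<\binom{\ell+R}{\ell}$, and put $E:=(R+1)^{\ell-1}$. For $m\geq E+2$, the set
  \[ A:=\{0,1,m\}\cup\{m-(R+1)^i ~|~ 0\leq i\leq\ell-2\} \]
  has type $(m,\ell)$ and satisfies $Rm-E\leq h_t(A)\leq Rm-1$.
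 \end{prop}
 \begin{proof}
  Here $r_A(n)$ counts the multisets of elements of $A\setminus\{0,1\}$ with sum at most $n$. Those of size less than $R$ have sum at most $(R-1)m\leq Rm-E$. Those of size greater than $R$ have sum at least $(R+1)m-E>Rm$. Those of size $R$ have sums in $(Rm-E,Rm]$, and these sums are distinct by the uniqueness of expansions in base $R+1$.

  So, as $n$ runs from $Rm-E$ to $Rm$, the function $r_A(n)$ climbs from $\binom{\ell+R-1}{\ell}$ to $\binom{\ell+R}{\ell}$ in steps of at most $1$. It therefore takes the value $t$ in this range, and Lemma \ref{ones} gives the lower bound. The upper bound is Corollary \ref{cor1}(i).
 \end{proof}

\section{The threshold of a given set}\label{sec5}
 Let $A$ have type $(m,\ell)$ with $\ell\geq2$. Write $\ul a:=(a_1,\ldots,a_\ell)$ and $\ul b:=(m-a_1,\ldots,m-a_\ell)$. For real $0<\theta<m$, define
 \[ U_\theta:=\{\ul x\in\R_{\geq0}^\ell ~|~ \langle\ul a,\ul x\rangle\leq\theta\},\qquad V_\theta:=\{\ul x\in\R_{\geq0}^\ell ~|~ \langle\ul b,\ul x\rangle\leq m-\theta\}, \]
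 and $K_\theta:=U_\theta\cap V_\theta$. The set $\Gamma_n:=\{\ul x\in\Z^\ell ~|~ \langle\ul a,\ul x\rangle\equiv n \pmod m\}$ is a coset of a lattice of index $m$ in $\Z^\ell$.

 If a sum of $h$ elements of $A$ equals $n$ and uses $a_1,\ldots,a_\ell$ with multiplicities $\ul x$, then it uses $m$ exactly $(n-\langle\ul a,\ul x\rangle)/m$ times and $0$ exactly $(hm-n-\langle\ul b,\ul x\rangle)/m$ times. So for $n=h\theta$ we have
 \begin{equation}\label{latt}
  \begin{gathered}
   r_{A,h}(n)=|hK_\theta\cap\Gamma_n|,\\
   r_A(n)=|hU_\theta\cap\Gamma_n|,\qquad r_{m-A}(hm-n)=|hV_\theta\cap\Gamma_n|.
  \end{gathered}
 \end{equation}

 \begin{lem}\label{BM}
  If $a_1\leq\theta\leq a_\ell$, then $\vol K_\theta\geq m/(\ell!\,\Pi_A)$.
 \end{lem}
 \begin{proof}
  We have $K_{a_1}=U_{a_1}$ and $K_{a_\ell}=V_{a_\ell}$. These simplices have volumes
  \[ \frac{a_1^\ell}{\ell!\,a_1\cdots a_\ell}\qquad\text{and}\qquad\frac{(m-a_\ell)^\ell}{\ell!\,(m-a_1)\cdots(m-a_\ell)}, \]
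  the smaller of which is $m/(\ell!\,\Pi_A)$. If $\theta=\lambda a_1+(1-\lambda)a_\ell$ with $0\leq\lambda\leq1$, then $K_\theta\supseteq\lambda K_{a_1}+(1-\lambda)K_{a_\ell}$. By the Brunn--Minkowski inequality,
  \[ (\vol K_\theta)^{1/\ell}\geq\lambda(\vol K_{a_1})^{1/\ell}+(1-\lambda)(\vol K_{a_\ell})^{1/\ell}.\qedhere \]
 \end{proof}

 \begin{prop}\label{volbd}
  Let $g:=m-\ell+1$. If $h>g$ and $ha_1\leq n\leq ha_\ell$, then
  \[ r_{A,h}(n)\geq\frac{(h-g)^\ell}{\ell!\,\Pi_A}. \]
 \end{prop}
 \begin{proof}
  Put $\theta:=n/h$. By Theorem \ref{MT2}, every integer in $[ga_1,ga_\ell]$ lies in $gA$. This interval contains $g\theta$ and has length at least $g(\ell-1)\geq m-1$. So each residue class $\rho$ modulo $m$ contains an element of $gA$ at distance less than $m$ from $g\theta$. Fix a representation of that element, and let $\ul w_\rho\in\Z_{\geq0}^\ell$ record the multiplicities of $a_1,\ldots,a_\ell$ in it. Then
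  \[ \langle\ul a,\ul w_\rho\rangle\equiv\rho\pmod m,\qquad\langle\ul a,\ul w_\rho\rangle<g\theta+m,\qquad\langle\ul b,\ul w_\rho\rangle<g(m-\theta)+m. \]

  Given $\ul x\in(h-g)K_\theta\cap\Z^\ell$, let $\ul y:=\ul x+\ul w_\rho$, where $\rho$ is the class of $n-\langle\ul a,\ul x\rangle$. Then $\langle\ul a,\ul y\rangle<n+m$ and $\langle\ul b,\ul y\rangle<hm-n+m$. These two integers are congruent modulo $m$ to $n$ and $hm-n$ respectively, so $\ul y\in hK_\theta\cap\Gamma_n$.

  The map $\ul x\mapsto\ul y$ is at most $m$-to-one. Since $(h-g)K_\theta$ is closed under rounding down, it contains at least $(h-g)^\ell\vol K_\theta$ lattice points. Now apply \eqref{latt} and Lemma \ref{BM}.
 \end{proof}

\subsection{Proof of Theorem \ref{MT3}}
 If $h>(\ell!\,(t-1)\Pi_A)^{1/\ell}+m-\ell+1$, then Proposition \ref{volbd} gives $r_{A,h}(n)>t-1$ for $ha_1\leq n\leq ha_\ell$. So $(hA)^{(t)}$ is structured by Lemma \ref{ends}.

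 For the lower bound we may assume, after reflecting, that $\Pi_A=a_1\cdots a_{\ell+1}/a_1^\ell$. Fix a rational $\theta\in(a_1,a_\ell)$. The vertex of $U_\theta$ on the first coordinate axis lies outside $V_\theta$, and the vertex of $V_\theta$ on the last axis lies outside $U_\theta$. We can therefore choose $\tau$ with
 \[ \vol K_\theta<m\tau<\min\{\vol U_\theta,\ \vol V_\theta\}. \]
 In particular, $\tau<(\theta/a_1)^\ell/(\ell!\,\Pi_A)$.

 For large $t$, let $h$ be the largest multiple of the denominator of $\theta$ with $\tau h^\ell\leq t$, and let $n:=h\theta$. Then $t\sim\tau h^\ell$ as $t\to\infty$. A fixed convex body $K$ satisfies $|hK\cap\Gamma_n|\sim h^\ell\vol(K)/m$, uniformly in the $m$ possible cosets $\Gamma_n$. So for all large $t$, \eqref{latt} gives
 \[ r_{A,h}(n)<t\leq\min\{r_A(n),\ r_{m-A}(hm-n)\}, \]
 and $(hA)^{(t)}$ is not structured. Hence
 \[ \liminf_{t\to\infty}\frac{h_t(A)}{t^{1/\ell}}\geq\tau^{-1/\ell}>\frac{a_1}{\theta}\,(\ell!\,\Pi_A)^{1/\ell}. \]
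 Letting $\theta\to a_1$ completes the proof.\hfill$\square$

\end{document}
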